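# Homotopies of 2-cocycles and K-theory: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillaspy proved that if G satisfies the Baum–Connes conjecture with coefficients, then the K-theory of a reduced twisted transformation-group algebra is invariant under homotopies of the cocycle. We give a short proof. One explicit change of the action on a Kasparov cycle replaces the given homotopy by a constant one. The same argument proves the theorem for every second countable locally compact Hausdorff groupoid with Haar system that satisfies the conjecture with coefficients.

## 1. Introduction

Groups, spaces and groupoids are second countable, locally compact and Hausdorff. Put $I=[0,1]$. A *homotopy of cocycles* on a groupoid $\mathcal G$ is a continuous map $\omega:\mathcal G^{(2)}\times I\to\mathbb T$ such that each $\omega_\tau$ is a normalised 2-cocycle. Evaluation at $t\in I$ gives a homomorphism
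$$q_t:C_r^*(\mathcal G\times I,\omega)\longrightarrow C_r^*(\mathcal G,\omega_t).$$

**Theorem A** (Gillaspy [Gi, Theorem 5.1]). *Let $G$ be a group satisfying the Baum–Connes conjecture with coefficients, let $X$ be a $G$-space, and let $\omega$ be a homotopy of cocycles on $\mathcal G=G\ltimes X$. Then every $q_t$ induces an isomorphism in K-theory. In particular,*
$$K_*(C_r^*(G\ltimes X,\omega_0))\cong K_*(C_r^*(G\ltimes X,\omega_1)).$$

### Previous work

Packer and Raeburn [PR2] treated discrete subgroups of simply connected solvable Lie groups. Echterhoff, Lück, Phillips and Walters [ELPW] treated the case where $X$ is a point, allowing Borel cocycles. Bhowmick, Neshveyev and Sangha [BNS] added coefficient algebras to that result. Analogues for twists were proved by Bönicke [Bö] for ample groupoids and by Bönicke and Proietti [BP] for étale groupoids.

The proofs in [ELPW, BNS, Gi, Bö, BP] all use a going-down principle (see [CEO2, BP, Mao]) to reduce to compact subgroups or proper open subgroupoids. After this reduction, Gillaspy takes $X$ compact, proves that the resulting field of C\*-algebras is locally trivial, and trivialises it over $I$. She reaches general $X$ by an exhaustion, six-term exact sequences and continuity of K-theory.

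### What is new

We do not reduce to subgroups. We compare the groups $KK^{\mathcal G}(C_0(W),\cdot)$ directly, for each proper cocompact space $W$. A cycle keeps its module, its representation and its operator, and only its action changes, by formula (7) below. The argument needs no exact sequences, no subdivision of $I$ and no exhaustion of $X$. It also gives the following theorem.

**Theorem B.** *Let $\mathcal G$ be a groupoid with Haar system that satisfies the Baum–Connes conjecture with coefficients. For every homotopy of cocycles on $\mathcal G$, every $q_t$ induces an isomorphism in K-theory.*

To my knowledge, Theorem B is new in this generality. It gives the extension to general groupoids asked for in [Gi, §6], under the Baum–Connes hypothesis. By Tu's theorem [Tu2], it applies to all amenable groupoids with Haar system.

Two ingredients are adapted from known ideas, and both are proved here in full. Lemma 1 is a form of the Packer–Raeburn stabilisation trick [PR1, vEW]. Lemma 2 combines path lifting with the classical averaging of real cocycles (compare [Gi, §3] and [BNS, §4]). Its phase functions are analogues of those in Mathai's twisted assembly map for discrete groups [Ma].

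### What is cited

Beyond the foundations of K-theory and equivariant KK-theory, Theorem B uses no external result. Theorem A states its hypothesis for $G$ rather than for $G\ltimes X$, so we also need the standard identification of their topological K-theories.

**Comparison theorem** (Chabert–Echterhoff–Oyono-Oyono [CEO1]). *For every separable $G\ltimes X$-algebra $D$, the natural forgetful map*
$$K_*^{\rm top}(G\ltimes X;D)\longrightarrow K_*^{\rm top}(G;D)$$
*is an isomorphism.*

This statement involves neither cocycles nor homotopies, and serves only to translate the hypothesis. It is not elementary in general, but for compact $X$ it is immediate (Remark 4). Remark 5 gives a second short ending that avoids it and uses only tools already used in [Gi].

## 2. Definitions

Let $\mathcal G$ have unit space $X$, range and source maps $r,s$, and Haar system $(\lambda^x)$ on the fibres $\mathcal G^x=r^{-1}(x)$. For $G\ltimes X$, each $\mathcal G^x$ is a copy of $G$ with Haar measure.

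**Reduced algebras.** For a cocycle $\omega$, the operations on $C_c(\mathcal G)$ are
$$(f*f')(g)=\int f(h)f'(h^{-1}g)\,\omega(h,h^{-1}g)\,d\lambda^{r(g)}(h),\qquad f^*(g)=\overline{f(g^{-1})\,\omega(g,g^{-1})}.$$
A $\mathcal G$-algebra is a $C_0(X)$-algebra $D$ with a continuous action $\alpha_g:D_{s(g)}\to D_{r(g)}$. The operations on $C_c(\mathcal G,r^*D)$ are
$$(a*a')(g)=\int a(h)\,\alpha_h(a'(h^{-1}g))\,d\lambda^{r(g)}(h),\qquad a^*(g)=\alpha_g(a(g^{-1}))^*.$$

In both cases, restricting $a^**a'$ to the unit space defines an inner product. We call the resulting Hilbert module the *regular module*. The reduced norm is the norm of left convolution on it. In the twisted case, localising at a measure $\mu$ of full support gives the representation $\operatorname{Ind}\mu$ of [Gi], which has the same norm.

**Cycles** [LG]. Let $W$ be a $\mathcal G$-space with anchor map $p:W\to X$. Put $r^*W=\{(g,w):r(g)=p(w)\}$. A cycle $(E,U,\pi,F)$ for $KK^{\mathcal G}(C_0(W),D)$ consists of an ordinary Kasparov cycle $(E,\pi,F)$ and a continuous even action $U_g:E_{s(g)}\to E_{r(g)}$. The action is compatible with $\alpha$:
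$$U_g(\eta a)=U_g(\eta)\alpha_g(a),\qquad \langle U_g\eta,U_g\eta'\rangle=\alpha_g(\langle\eta,\eta'\rangle).$$
The representation $\pi$ is $C_0(X)$-linear and equivariant, and
$$\pi(f)\,(UFU^{-1}-F)\in\mathcal K(r^*E)\qquad\text{for all }f\in C_0(r^*W).\tag{1}$$
Here $\pi$ and $F$ also denote their pullbacks to $r^*E$, and $UFU^{-1}$ is the field $g\mapsto U_gF_{s(g)}U_g^{-1}$.

As usual, we may restrict to cycles and homotopies with $\pi$ nondegenerate. Indeed, the Kasparov product with the identity of $C_0(W)$ makes any cycle or homotopy nondegenerate. It changes an already nondegenerate cycle only by a locally compact perturbation of $F$.

**Assembly** [BCH, Tu1]. By definition,
$$K_*^{\rm top}(\mathcal G;D)=\varinjlim_W KK_*^{\mathcal G}(C_0(W),D),$$
where $W$ runs over the invariant cocompact subsets of the universal proper space $\underline E\mathcal G$. The Baum–Connes conjecture with coefficients says that the assembly map
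$$K_*^{\rm top}(\mathcal G;D)\longrightarrow K_*(D\rtimes_r\mathcal G)$$
is bijective for every separable $D$. This map is natural in $D$.

## 3. The argument

Fix a homotopy $\omega$ and a point $t\in I$. Define unitaries $\sigma(g,h)\in C(I)$ by
$$\sigma(g,h)(\tau)=\omega_\tau(g,h)/\omega_t(g,h).$$
We construct two families of unitaries, $m_g$ in the coefficient algebra and $u_g$ on a proper space. They fail to be 1-cocycles by the factors $\bar\sigma$ and $\sigma$ respectively. A Kasparov module carries both families, one on each side, and the two factors cancel.

### 3.1. The coefficient algebras

The spaces $\mathcal H_x=L^2(\mathcal G^x,\lambda^x)$ form a continuous field $\mathcal H$ over $X$, generated by $C_c(\mathcal G)$. Define a continuous family of unitaries $V_g^\tau:\mathcal H_{s(g)}\to\mathcal H_{r(g)}$ by
$$(V_g^\tau\xi)(gk)=\overline{\omega_\tau(g,k)}\,\xi(k).$$
The cocycle identity gives
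$$V_g^\tau V_h^\tau=\overline{\omega_\tau(g,h)}\,V_{gh}^\tau.\tag{2}$$
Hence each $\operatorname{Ad}V^\tau$ is an action on the algebra $\mathcal K(\mathcal H)$ of $C_0$-sections of compact operators. We use three $\mathcal G$-algebras:

- $B=\mathcal K(\mathcal H)$, with the action $\operatorname{Ad}V^t$;
- $A=C(I,\mathcal K(\mathcal H))$, with the action $\alpha$ given at $\tau$ by $\operatorname{Ad}V^\tau$;
- $A'=C(I,\mathcal K(\mathcal H))$, with the action $\alpha'$ given at every $\tau$ by $\operatorname{Ad}V^t$.

Evaluation at $t$ gives equivariant maps $\mathrm{ev}:A\to B$ and $\mathrm{ev}':A'\to B$. The map $\mathrm{ev}'$ is an equivariant homotopy equivalence, with homotopy inverse the inclusion of the constant functions.

Put $m_g(\tau)=V_g^\tau(V_g^t)^*$. This defines a unitary multiplier $m$ of $r^*A$. By the definitions and (2),
$$\alpha'_g(a)=m_g^*\,\alpha_g(a)\,m_g,\qquad \alpha_g(m_h)\,m_g=\overline{\sigma(g,h)}\,m_{gh},\qquad m_g(t)=1.\tag{3}$$

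**Lemma 1.** *The map $q_t$ induces an isomorphism in K-theory if and only if $\mathrm{ev}\rtimes_r\mathcal G:A\rtimes_r\mathcal G\to B\rtimes_r\mathcal G$ does.*

*Proof.* Choose a continuous field of unit vectors $\xi_x\in\mathcal H_x$. For $G\ltimes X$, a constant field will do. In general, take nonnegative $f_n\in C_c(\mathcal G)$ with no common zero and with $\sup_x\|f_n\|_{\mathcal H_x}\le2^{-n}$, and normalise $\sum f_n$ fibrewise.

The rank-one projections $e_x=|\xi_x\rangle\langle\xi_x|$ define a multiplier $e$ of $A$ with $\overline{AeA}=A$. So $e(A\rtimes_r\mathcal G)e$ is a full corner of $A\rtimes_r\mathcal G$. Put
$$v_g(\tau)=|\xi_{r(g)}\rangle\langle V_g^\tau\xi_{s(g)}|.$$
By (2),
$$v_g\,\alpha_g(v_h)=\omega(g,h)\,v_{gh},\qquad \alpha_g(v_{g^{-1}})^*=\overline{\omega(g,g^{-1})}\,v_g.$$
Also, for $a\in A_{r(g)}$,
$$e_{r(g)}\,a\,\alpha_g(e_{s(g)})=\langle\xi_{r(g)},aV_g\xi_{s(g)}\rangle\,v_g.$$
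Therefore $j(f)(g)=f(g,\cdot)\,v_g$ is a $*$-isomorphism from $C_c(\mathcal G\times I,\omega)$ onto $e\,C_c(\mathcal G,r^*A)\,e$.

To compare norms, let $L$ be the regular module of $A\rtimes_r\mathcal G$. Since $v_x=e_x$ on units, $j$ identifies the regular module of $(\mathcal G\times I,\omega)$ with $eLe$. Since $e$ is full, restriction of adjointable operators from $L$ to $Le$ is injective, hence isometric. Finally, $j(f)$ vanishes on $(1-e)Le$. So $j$ preserves the reduced norm.

Thus $j$ embeds $C_r^*(\mathcal G\times I,\omega)$ as a full corner, and so induces an isomorphism in K-theory. The same formulas at $\tau=t$ give a full corner embedding $j_t:C_r^*(\mathcal G,\omega_t)\to B\rtimes_r\mathcal G$. The lemma follows from $(\mathrm{ev}\rtimes_r\mathcal G)\circ j=j_t\circ q_t$. ∎

### 3.2. Phases on a proper space

**Lemma 2.** *Let $W$ be a proper cocompact $\mathcal G$-space. There is a continuous function $u:r^*W\times I\to\mathbb T$, written $u_g(w,\tau)$, such that*
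$$u_g(w,\tau)\,u_h(g^{-1}w,\tau)=\sigma(g,h)(\tau)\,u_{gh}(w,\tau),\qquad u_g(w,t)=1.\tag{4}$$

*Proof.* By homotopy lifting for $\mathbb R\to\mathbb T$, there is a continuous $c:\mathcal G^{(2)}\times I\to\mathbb R$ with $\sigma=e^{ic}$ and $c_t=0$. It satisfies
$$c_\tau(g,hl)+c_\tau(h,l)-c_\tau(gh,l)=c_\tau(g,h).\tag{5}$$
Indeed, the difference of the two sides lies in $2\pi\mathbb Z$, is continuous in $\tau$, and vanishes at $t$.

Choose a nonnegative $\chi_0\in C_c(W)$ that is positive somewhere on every orbit. Divide it by the positive, continuous, invariant function $w\mapsto\int\chi_0(k^{-1}w)\,d\lambda^{p(w)}(k)$. This gives $\chi\in C_c(W)$ with $\int\chi(k^{-1}w)\,d\lambda^{p(w)}(k)=1$ for all $w$. Set
$$b_g(w,\tau)=\int c_\tau(g,g^{-1}k)\,\chi(k^{-1}w)\,d\lambda^{r(g)}(k).\tag{6}$$
By properness, when $w$ stays in a compact set, the integrand vanishes for $k$ outside a fixed compact set. So $b$ is continuous.

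Left invariance of the Haar system gives
$$b_h(g^{-1}w,\tau)=\int c_\tau(h,(gh)^{-1}k)\,\chi(k^{-1}w)\,d\lambda^{r(g)}(k).$$
Put $l=(gh)^{-1}k$ in (5) and integrate against $\chi(k^{-1}w)\,d\lambda^{r(g)}(k)$. The result is
$$b_g(w,\tau)+b_h(g^{-1}w,\tau)-b_{gh}(w,\tau)=c_\tau(g,h).$$
Since $b_g(w,t)=0$, the function $u=e^{ib}$ satisfies (4). ∎

### 3.3. Changing the action on a cycle

**Proposition 3.** *For every proper cocompact $\mathcal G$-space $W$, the map*
$$\mathrm{ev}_*:KK_*^{\mathcal G}(C_0(W),A)\longrightarrow KK_*^{\mathcal G}(C_0(W),B)$$
*is bijective.*

*Proof.* Let $(E,U,\pi,F)$ be a cycle over $A$. The algebra $C(I)$ consists of invariant central multipliers of $A$. It therefore acts on $E$, commuting with $U$, $\pi$ and $F$. Hence $\pi$ extends to a nondegenerate equivariant representation of $C_0(W\times I)$, and $u$ defines a unitary $\pi(u)$ on $r^*E$. Define
$$\boxed{\,U'_g\eta=\pi(u_g)\,(U_g\eta)\,m_g.\,}\tag{7}$$
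We claim that $(E,U',\pi,F)$ is a cycle over $A'$.

*$U'$ is an action compatible with $\alpha'$.* It is continuous because $\pi(u)$ and right multiplication by $m$ are isometric bijections of $r^*E$. The first identity in (3) gives
$$U'_g(\eta a)=U'_g(\eta)\,\alpha'_g(a),\qquad\langle U'_g\eta,U'_g\eta'\rangle=\alpha'_g(\langle\eta,\eta'\rangle).$$
Write $(gu_h)(w,\tau)=u_h(g^{-1}w,\tau)$. By (3) and (4),
$$\begin{aligned}
U'_gU'_h\eta&=\pi(u_g\cdot gu_h)\,(U_{gh}\eta)\,\alpha_g(m_h)\,m_g\\
&=\pi\big(\sigma(g,h)\,u_{gh}\big)\,(U_{gh}\eta)\,\overline{\sigma(g,h)}\,m_{gh}\\
&=U'_{gh}\eta .
\end{aligned}$$
The last step holds because $C(I)$ acts in the same way on both sides of $E$.

*$\pi$ is equivariant.* Module maps commute with right multiplication by $m_g$. So for every adjointable operator $T$ on $E_{s(g)}$,
$$U'_gT(U'_g)^{-1}=\pi(u_g)\,U_gTU_g^{-1}\,\pi(u_g)^*.\tag{8}$$
Since $\pi(u_g)$ commutes with the image of $\pi$, the representation remains equivariant.

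*Condition (1) holds.* We omit $\pi$ from the notation. First,
$$[\varphi,F]\in\mathcal K(r^*E)\qquad\text{for all }\varphi\in C_0(r^*W\times I).\tag{9}$$
Indeed, for a product $\varphi=\varphi_1(g)\varphi_2(w)\varphi_3(\tau)$ of $C_0$-functions, the commutator is $\varphi_1\varphi_3[\varphi_2,F]$, which is compact. Such products span a dense subspace.

Now let $f\in C_0(r^*W)$. By (8),
$$f\,\big(U'F(U')^{-1}-F\big)=u\,f\,(UFU^{-1}-F)\,u^*+[fu,F]\,u^*-[f,F].$$
The first term is compact by (1), and the other two by (9). This proves the claim.

The construction respects direct sums and unitary equivalence. It applies unchanged after tensoring the coefficient algebras with $C[0,1]$ or $C_0(\mathbb R)$, so it respects homotopies and covers both degrees. The same calculations with $u^*$ and $m^*$ give the inverse construction, from cycles over $A'$ to cycles over $A$. We obtain an isomorphism
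$$\Theta:KK_*^{\mathcal G}(C_0(W),A)\longrightarrow KK_*^{\mathcal G}(C_0(W),A').$$

Both $u$ and $m$ equal $1$ at $\tau=t$. So $U$ and $U'$ induce the same action on the fibre of $E$ at $t$, which means that
$$\mathrm{ev}_*=\mathrm{ev}'_*\circ\Theta .$$
Since $\mathrm{ev}'$ is an equivariant homotopy equivalence, $\mathrm{ev}_*$ is bijective. ∎

## 4. Proofs of the theorems

The maps $\mathrm{ev}_*$ in Proposition 3 are natural in $W$. Passing to the limit shows, with no Baum–Connes hypothesis, that
$$\mathrm{ev}_*:K_*^{\rm top}(\mathcal G;A)\longrightarrow K_*^{\rm top}(\mathcal G;B)\quad\text{is bijective.}\tag{10}$$
The choices of $u$ for different $W$ need not be compatible, because $\mathrm{ev}_*$ does not depend on them.

**Proof of Theorem B.** By (10) and naturality of the assembly isomorphism, $\mathrm{ev}\rtimes_r\mathcal G$ induces an isomorphism in K-theory. Apply Lemma 1. ∎

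**Proof of Theorem A.** Take $\mathcal G=G\ltimes X$. By (10) and the comparison theorem, $\mathrm{ev}$ induces an isomorphism $K_*^{\rm top}(G;A)\to K_*^{\rm top}(G;B)$. By the Baum–Connes hypothesis, $\mathrm{ev}\rtimes_rG$ induces an isomorphism in K-theory. Under the canonical identification $D\rtimes_rG\cong D\rtimes_r(G\ltimes X)$, this map is $\mathrm{ev}\rtimes_r\mathcal G$. Apply Lemma 1. ∎

Both proofs use the conjecture only for the two coefficient algebras $A$ and $B$.

**Remark 4 (compact $X$).** For compact $X$, the comparison theorem follows from the definitions. The space $\underline EG\times X$ is a universal proper $G\ltimes X$-space. Its subsets $Z\times X$, with $Z\subseteq\underline EG$ invariant and cocompact, are cofinal among its invariant cocompact subsets. Since $C(X)$ acts centrally on every Hilbert $D$-module, a cycle for $KK^G(C_0(Z),D)$ is the same thing as a cycle for $KK^{G\ltimes X}(C_0(Z\times X),D)$. So for compact $X$, and in particular for twisted group algebras with continuous cocycles, the proof of Theorem A uses only the foundations of the theory.

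**Remark 5 (a second ending).** One can instead keep Gillaspy's main external input and omit both Proposition 3 and the comparison theorem. That input is [ELPW, Proposition 1.6], combined with the Green–Julg theorem:

> If a $G$-equivariant homomorphism $A\to B$ of separable algebras induces isomorphisms $K_*(A\rtimes H)\to K_*(B\rtimes H)$ for all compact subgroups $H\le G$, then it induces an isomorphism $K_*^{\rm top}(G;A)\to K_*^{\rm top}(G;B)$.

Let $H\le G$ be compact, with normalised Haar measure. Use (6) for the groupoid $H\ltimes X$, with $W=X$ and $\chi=1$. The integral is over $H$, so this gives a continuous $u$ satisfying (4) whether or not $X$ is compact. By (3) and (4), the unitaries $z_g=u_gm_g$ satisfy
$$z_{gh}=z_g\,\alpha'_g(z_h),\qquad\alpha_g=\operatorname{Ad}z_g\circ\alpha'_g,\qquad z_g(t)=1.$$
Thus $z$ is an exterior equivalence between the two $H$-actions. It gives an isomorphism
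$$A\rtimes H\cong A'\rtimes H=C(I,B\rtimes H)$$
that commutes with evaluation at $t$. Hence $\mathrm{ev}\rtimes H$ is a homotopy equivalence. The quoted result, the Baum–Connes hypothesis and Lemma 1 now give Theorem A again.
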